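\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}

\title{Nearly tight bounds on the size of one-way LOCC indistinguishable sets of generalized Bell states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_{GBS}(d)$ be the least number of generalized Bell states (GBSs) in $d\otimes d$ that cannot be perfectly distinguished by one-way local operations and classical communication (1-LOCC). We prove that any $l$ GBSs are 1-LOCC distinguishable if $l(l-1)\ln(2d)\le cd$, where $c>0$ is an absolute constant. This extends Fan's theorem, up to a logarithmic factor, from prime dimensions to all dimensions, and shows that $f_{GBS}(d)=d^{1/2+o(1)}$. We also lower the upper bounds in [Yuan \emph{et al.}, arXiv:1805.09211], which are about $2.25\sqrt d$ for odd $d$ and $1.77\sqrt d$ for even $d$. An explicit construction gives $f_{GBS}(d)<2.042\sqrt d+6$ for every $d\ge24$. A recent theorem on difference bases leads to the bounds $(\sqrt2+o(1))\sqrt d$ for even $d$ and $(1+o(1))\sqrt d$ for almost all $d$.
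\end{abstract}

\noindent{\it Keywords\/}: generalized Bell states, one-way LOCC, difference sets, random matrices

\section{Introduction}

Two parties restricted to local operations and classical communication (LOCC) can always tell two orthogonal pure states apart \cite{walgate}, but they may fail on a larger orthogonal set \cite{bennett}. They fail on any $d+1$ maximally entangled states (MESs) in $d\otimes d$ \cite{ghosh,nath05}. With one-way communication (1-LOCC) they fail on some set of four MESs in every dimension $d\ge4$ \cite{nath13,wang16}. Generalized Bell states (GBSs) behave differently, and Yuan et al.\ \cite{yuan} introduced the function $f_{GBS}(d)$, the smallest size of a 1-LOCC indistinguishable set of GBSs. Its values are known for $d\le7$ \cite{yuan,wang25}.

Upper bounds come from constructions. Zhang et al.\ \cite{zhang15} found indistinguishable sets of $\lceil d/2\rceil+2$ GBSs. Wang et al.\ \cite{wang16} needed $3\lceil\sqrt d\rceil-1$ states, and Kribs et al.\ \cite{kribs} needed $4\lceil\sqrt{d/2}\rceil-1$. The bounds of Yuan et al.\ \cite{yuan} have leading term $\frac94\sqrt d$ for odd $d$ and $\frac{5\sqrt2}{4}\sqrt d$ for even $d$. Yang et al.\ \cite{yang} derived another bound from testing sets at about the same time. Its closed form was not available to us, so it is left out of our comparisons.

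Much less is known about lower bounds. Fan \cite{fan} proved that, for prime $d$, any $l$ GBSs with $l(l-1)\le2d$ are distinguishable, so that $f_{GBS}(d)>\sqrt{2d}$. Wang et al.\ \cite{wang17} proved that three GBSs are distinguishable whenever $d\ge4$, and asked about four or more states in large dimensions. The strongest bound for general $d$ that we can extract from the literature has order $d^{1/4}$. It follows from a theorem of Barvinok and Rudelson \cite{br} on quadratic equations, as explained in Sec.~5. Recently Lim \cite{lim} showed that any $d^{1/4-o(1)}$ orthogonal MESs can be distinguished when two-way communication is allowed.

In this paper we determine the exponent of growth of $f_{GBS}$. For every $d\ge24$ we prove
\begin{equation}\label{main}
\sqrt{\frac{c\,d}{\ln(2d)}}<f_{GBS}(d)<\frac{5}{\sqrt6}\sqrt d+6,
\end{equation}
where $c>0$ is an absolute constant. The lower bound is our main contribution. The upper bound improves that of \cite{yuan} for all large odd $d$. We also show that
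\begin{equation}\label{main2}
f_{GBS}(d)\le
\begin{cases}
(\sqrt2+o(1))\sqrt d&\text{for even }d,\\
(1+o(1))\sqrt d&\text{for $d$ in a set of natural density one.}
\end{cases}
\end{equation}
Thus Fan's bound $\sqrt{2d}$ fails in almost all dimensions, although its exponent is always correct. The bounds (\ref{main2}) use a recent preprint of Li, Li and Luo \cite{lll}, while (\ref{main}) is independent of it.

Section 2 fixes notation and states the results that we quote. Sections 3 and 4 construct indistinguishable sets for arbitrary and for composite $d$, respectively. Section 5 proves the lower bound, and Sec.~6 lists what remains open.

\section{Preliminaries}

Let $d\ge2$ and $w=e^{2\pi\ii/d}$, and define $X|j\rangle=|j+1\rangle$ and $Z|j\rangle=w^j|j\rangle$ for $j\in\Z_d$. For $g=(a,b)\in\Z_d^2$ put $U_g=X^aZ^b$. The GBS with label $g$ is $d^{-1/2}\sum_j|j\rangle\otimes U_g|j\rangle$. We identify a set of GBSs with its set of labels $S\subseteq\Z_d^2$, and write
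\[
\Delta S=\{g-g':g,g'\in S,\ g\ne g'\}.
\]
Up to phases, $U_{g'}^\dagger U_g$ equals $U_{g-g'}$ and $U_{g'}^\dagger U_gU_{g'}$ equals $U_g$.

We use $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. For a $d\times d$ matrix $B$ put $\tau(B)=\frac1d\operatorname{Tr}B$, $|B|=(B^\dagger B)^{1/2}$ and $\|B\|_p=\tau(|B|^p)^{1/p}$. The $U_g$ are orthonormal for the inner product $\tau(A^\dagger B)$.

\begin{lemma}[\cite{band,zhang14}]\label{crit}
A set $S$ of GBSs is 1-LOCC distinguishable if and only if some unit vector $\alpha\in\C^d$ satisfies $\langle\alpha|U_g|\alpha\rangle=0$ for all $g\in\Delta S$.
\end{lemma}

The next lemma is used only in Sec.~4.

\begin{lemma}\label{arith}
{\rm(1) (Li, Li and Luo \cite{lll})} Let $H$ be a finite abelian group and $H[2]=\{z\in H:2z=0\}$. The least size of a set $S\subseteq H$ with $S-S=H$ is $(1+o(1))\sqrt{|H|+|H[2]|}$ as $|H|\to\infty$.

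{\rm(2) (Maier and Tenenbaum \cite{mt})} There is a set of positive integers $d$ of natural density one along which $\min\{b/a: a\mid d,\ b\mid d,\ a<b\}$ tends to $1$.
\end{lemma}

In Sec.~5 we need three standard Gaussian inequalities.

\begin{lemma}\label{gauss}
Let $\gamma$ be a standard Gaussian vector in $\mathbb R^n$.

{\rm(1) \cite[Theorem 4.1.1]{tropp}} Let $W=\sum_j\gamma_jW_j$ with fixed complex $k\times k$ matrices $W_j$. If $\|\E WW^\dagger\|$ and $\|\E W^\dagger W\|$ are at most $\sigma^2$, then $\E\|W\|\le\sigma\sqrt{2\ln(2k)}$.

{\rm(2) \cite[Theorem 5.6]{blm}} If $F:\mathbb R^n\to\mathbb R$ is $\lambda$-Lipschitz and $r>0$, then $F(\gamma)>\E F(\gamma)+r$ with probability at most $e^{-r^2/(2\lambda^2)}$.

{\rm(3) (Sudakov's inequality and its dual \cite[Sec.~3.3]{lt})} Let $K$ be the unit ball of a norm $\|\cdot\|_K$ on $\mathbb R^n$, let $\ell=\E\|\gamma\|_K$, and let $r>0$. At most $\exp(C_0\ell^2/r^2)$ Euclidean balls of radius $r$ are needed to cover the polar body of $K$. At most $\exp(C_0\ell^2/r^2)$ translates of $rK$ are needed to cover the Euclidean unit ball. Here $C_0$ is an absolute constant.
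\end{lemma}

\section{Constructions of 1-LOCC indistinguishable sets when $d$ is arbitrary}

The criterion in \cite{yuan} for odd $d$ asks for all differences $(1,n)$ and for about $d/2$ differences $(0,n)$. We first use positivity, in place of a Vandermonde determinant, to reduce $d/2$ to $d/3$.

\begin{lemma}\label{third}
Let $d\ge3$. If $\Delta S$ contains $(1,n)$ for all $n\in\Z_d$, and contains $(0,n)$ for all integers $n\in[d/3,d/2]$, then $S$ is 1-LOCC indistinguishable.
\end{lemma}

\begin{proof}
Otherwise take $\alpha$ as in Lemma \ref{crit}, and put $p_j=|\alpha_j|^2$ and $\beta_n=\langle\alpha|Z^n|\alpha\rangle=\sum_jp_jw^{nj}$. The sums $\langle\alpha|XZ^n|\alpha\rangle=\sum_j\bar\alpha_{j+1}\alpha_jw^{nj}$ vanish for all $n$, so $p_jp_{j+1}=0$ for all $j$. Since $\Delta S=-\Delta S$, we also have $\beta_n=0$ for $d/3\le n\le2d/3$.

Let $\theta_n=2\pi n/d$. Fourier inversion gives $\sum_n|\beta_n|^2\cos(s\theta_n)=d\sum_jp_jp_{j+s}$. As $\cos\theta-\cos2\theta=(1-\cos\theta)(1+2\cos\theta)$, it follows that
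\[
\sum_{n=1}^{d-1}|\beta_n|^2(1-\cos\theta_n)(1+2\cos\theta_n)=-d\sum_jp_jp_{j+2}\le0.
\]
The coefficient of $|\beta_n|^2$ is positive for $n\notin[d/3,2d/3]$. Hence $\beta_n=0$ for all $n\ne0$, which means that $p_j=1/d$ for all $j$. This contradicts $p_0p_1=0$.
\end{proof}

The sets in \cite{yuan} of size $O(\sqrt d)$ spend additional states on the differences $(0,n)$. We avoid this cost by using two progressions with consecutive steps, a device familiar from sparse rulers \cite{wich}.

\begin{theorem}\label{thm1}
Let $d\ge24$, $h=\lfloor\sqrt{d/6}\rfloor$, $k=2h+1$, $q=\lceil d/(2k-1)\rceil$ and $e=\lfloor(d-q(2k-1)-h)/2\rfloor$. Then
\[
S=\{(0,j)\}_{j=0}^{k-1}\cup\{(1,jk)\}_{j=0}^{q}\cup\{(1,-e-j(k-1))\}_{j=0}^{q}
\]
is 1-LOCC indistinguishable, and $f_{GBS}(d)\le|S|<\frac5{\sqrt6}\sqrt d+6$.
\end{theorem}

For odd $d$, the smallest leading constant obtainable from the sets in \cite{yuan}, over all values of their free parameter, is $\sqrt5\approx2.236$. Theorem \ref{thm1} has $5/\sqrt6\approx2.041$; see Table \ref{tab}.

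\begin{proof}
Put $e'=d-q(2k-1)-e$. Then $e<0$ and $e'-e\in\{h,h+1\}$, so $e'\le k$. Moreover $q\ge h$, because $d\ge6h^2\ge h(2k-1)$.

Subtracting the first family from the other two gives $(1,n)$ for every integer $n$ in $[1-k,qk]$ or in $[-e-q(k-1)-k+1,-e]$. Since $-e>0$, this includes all integers from $-e-q(k-1)-k+1$ to $qk$. There are $d-e'+k\ge d$ of them, so every $(1,n)$ lies in $\Delta S$.

Subtracting the third family from the second gives $(0,e+jk+j'(k-1))$ for $0\le j,j'\le q$. The negative of this difference is $(0,e'+(q-j)k+(q-j')(k-1))$. Hence the differences $(0,e'+jk+j'(k-1))$ also occur for $0\le j,j'\le q$.

Now let $h\le s\le q$, and take $0\le j'\le h$ and $j=s-j'$. The second coordinates form two runs of $h+1$ consecutive integers, ending at $e+sk$ and at $e'+sk$. Neighbouring terms of
\[
e+hk<e'+hk<e+(h+1)k<\dots<e+qk<e'+qk
\]
differ by $h$ or $h+1$, so the runs cover all integers in $[e+2h^2,e'+qk]$. We have $e+2h^2\le d/3$ and $2(e'+qk)\ge e+e'+q(2k-1)=d$. Thus Lemma \ref{third} applies.

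To count the states, write $x=\sqrt{d/6}=h+\theta$ with $0\le\theta<1$. Since $h\ge2$ we have $3x\le4h+1$, and so
\[
|S|\le k+2q+2<2h+5+\frac{12x^2}{4h+1}=5x+5-2\theta+\frac{3x}{4h+1}(4\theta-1)\le5x+6.\qedhere
\]
\end{proof}

\section{Constructions of 1-LOCC indistinguishable sets when $d$ is composite}

In composite dimensions, subgroups of $\Z_d^2$ can give smaller sets. The following lemma is a form of the separating vector argument of Kribs et al.\ \cite{kribs}, who applied it to a subgroup of order $2d$ for even $d$. The indistinguishable set of four GBSs in $6\otimes6$ found in \cite{wang25} is an instance with $|H|=9$.

\begin{lemma}\label{subgroup}
If $S-S$ contains a subgroup $H$ of $\Z_d^2$ with $|H|>d$, then $S$ is 1-LOCC indistinguishable.
\end{lemma}

\begin{proof}
A vector $\alpha$ as in Lemma \ref{crit} would give more than $d$ orthonormal vectors $U_g\alpha$, $g\in H$, in $\C^d$.
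\end{proof}

We observe that $|H|$ can usually be taken only slightly larger than $d$.

\begin{theorem}\label{thm2}
Let $d^*$ be the least divisor of $d^2$ that exceeds $d$. Then $f_{GBS}(d)\le(1+o(1))\sqrt{d^*}$ as $d\to\infty$. In particular, both bounds in {\rm(\ref{main2})} hold.
\end{theorem}

For even $d$, the sets in \cite{yuan} give at best the leading constant $\sqrt3$; see Table \ref{tab}.

\begin{proof}
Write $d^*=uv$, where $u$ and $v$ divide $d$. Then $\Z_d^2$ has a subgroup $H\cong\Z_u\times\Z_v$, and $|H[2]|\le4$. Lemma \ref{arith}(1) gives a set $S$ of size $(1+o(1))\sqrt{d^*}$ with $S-S=H$. It is indistinguishable by Lemma \ref{subgroup}.

If $a<b$ are divisors of $d$, then $(d/a)b$ divides $d^2$ and exceeds $d$, so $d^*\le db/a$. For even $d$ take $a=1$ and $b=2$. For the second bound in (\ref{main2}) use Lemma \ref{arith}(2).
\end{proof}

\begin{table}[ht]
\centering
\caption{\label{tab}The constant $\kappa$ in bounds $f_{GBS}(d)\le(\kappa+o(1))\sqrt d$.}
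\medskip
\begin{tabular}{l|cc}
\hline
&odd $d$&even $d$\\
\hline
Wang et al.\ \cite{wang16}&$3$&$3$\\
Yuan et al.\ \cite{yuan}&$9/4$&$5\sqrt2/4\approx1.768$\\
Sets of \cite{yuan}, best parameter&$\sqrt5\approx2.236$&$\sqrt3\approx1.732$\\
Theorems \ref{thm1} and \ref{thm2}, all $d$&$5/\sqrt6\approx2.041$&$\sqrt2\approx1.414$\\
Theorem \ref{thm2}, almost all $d$&$1$&$1$\\
\hline
\end{tabular}
\end{table}

\section{1-LOCC distinguishability of small sets when $d$ is arbitrary}

Throughout this section $D=-D$ is a nonempty subset of $\Z_d^2\setminus\{0\}$, and
\[
m=|D|,\qquad L=\ln(2d),\qquad\delta=\sqrt{mL/d}.
\]
We assume $\delta\le1/2$, which implies $m\le d$. Our goal is a nonzero vector $x$ with $\langle x|U_g|x\rangle=0$ for all $g\in D$.

A random vector $x$ solves these equations approximately. We correct it by adding a smaller random vector orthogonal to all $U_gx$, $g\in D$. No cross terms appear, and the covariance of the new vector can be chosen to cancel most of the error. Repeating this step gives an exact solution. Gaussian steps orthogonal to the current constraints are a familiar device in discrepancy theory \cite{lm}. The main difficulty here is to show that the orthogonality requirement disturbs the covariance very little.

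Let $\V$ be the complex span of $\{U_g\}_{g\in D}$. Its elements are traceless, and it is invariant under $B\mapsto B^\dagger$ and under each map $B\mapsto U_g^\dagger BU_g$. Choose a Hermitian orthonormal basis $A_1,\dots,A_m$ of $\V$. Its real span $V$ is the Hermitian part of $\V$. Put
\[
\B=\{B\in V:\|B\|_1\le1\},\qquad N(x)=\max_{B\in\B}\big\||B|^{1/2}x\big\|.
\]
The function $N$ satisfies the triangle inequality.

Let $M(x)$ be the $d\times m$ matrix with columns $A_jx$. Two orthonormal bases of $\V$ differ by a unitary matrix, so
\begin{equation}\label{frame}
\sum_jA_j^2=mI,\qquad M(x)M(x)^\dagger=\sum_{g\in D}U_g|x\rangle\langle x|U_g^\dagger.
\end{equation}
If $B=\sum_jz_jA_j\in\V$, then $Bx=M(x)z$ and $\|B\|_2=\|z\|$. Together with (\ref{frame}) this gives
\begin{equation}\label{Mbound}
\|Bx\|\le\|B\|_2\|M(x)\|,\qquad\|x\|\le\|M(x)\|\le\sqrt m\,\|x\|.
\end{equation}
In particular $\|B\|^2\le m\|B\|_2^2\le m\|B\|\,\|B\|_1$, so $\|B\|\le m$ for $B\in\B$.

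\subsection{Estimates for a Gaussian vector}

Let $\xi=(\gamma+\ii\gamma')/\sqrt{2d}$, where $\gamma,\gamma'$ are independent standard Gaussian vectors in $\mathbb R^d$. For a $d\times d$ matrix $R$ with $\|R\|\le1$, the vector $y=R\xi$ satisfies $\E|y\rangle\langle y|=RR^\dagger/d\le I/d$. Define
\[
G(u,v)=M(u)^\dagger M(v),\qquad T(u,v)=\sum_j\langle u|A_j|v\rangle A_j.
\]
Estimates like the following one for $G$ are known for Gabor systems with a random window \cite{prt}.

\begin{lemma}\label{chaos}
Let $\|R\|\le1$ and $y=R\xi$. Then $\E\|M(y)\|\le2$, and
\[
\E\|\Phi(y,y)-\E\Phi(y,y)\|\le6\delta\qquad\text{for }\Phi=G\text{ and for }\Phi=T.
\]
\end{lemma}

\begin{proof}
Let $y'$ be an independent copy of $y$. Then $u=(y+y')/\sqrt2$ and $v=(y-y')/\sqrt2$ are again independent copies of $y$, and $\Phi(y,y)-\Phi(y',y')=\Phi(u,v)+\Phi(u,v)^\dagger$. By Jensen's inequality,
\begin{equation}\label{dec}
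\E\|\Phi(y,y)-\E\Phi(y,y)\|\le2\,\E\|\Phi(u,v)\|.
\end{equation}
Fix $u$, and put $W=\Phi(u,v)$ and $\sigma^2=\frac md\|M(u)\|^2$. We check the hypothesis of Lemma \ref{gauss}(1), taking expectations over $v$.

Let $\Phi=G$. By (\ref{frame}), $\E M(v)M(v)^\dagger\le\frac mdI$, so $\|\E WW^\dagger\|\le\sigma^2$. For a unit vector $z\in\C^m$ and $B=\sum_jz_jA_j$, (\ref{frame}) gives
\[
\E\|Wz\|^2=\sum_{g\in D}\E|\langle u|U_g^\dagger B|v\rangle|^2\le\frac1d\sum_{g\in D}\|U_g^\dagger B^\dagger U_gu\|^2\le\sigma^2.
\]
The last step applies (\ref{Mbound}) to $U_g^\dagger B^\dagger U_g\in\V$. Thus $\|\E W^\dagger W\|\le\sigma^2$.

Let $\Phi=T$, and let $z\in\C^d$ be a unit vector. Then $Wz=M(z)M(u)^\dagger v$, while $W^\dagger z$ is the complex conjugate of $\overline{M(z)}M(u)^\dagger v$. Since $\operatorname{Tr}M(z)^\dagger M(z)=m$, both $\E\|Wz\|^2$ and $\E\|W^\dagger z\|^2$ are at most $\sigma^2$.

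In both cases Lemma \ref{gauss}(1) gives $\E_v\|W\|\le\sqrt2\,\delta\|M(u)\|$. Hence the right side of (\ref{dec}) is at most $2\sqrt2\,\delta s$, where $s^2=\E\|M(y)\|^2=\E\|G(y,y)\|$. For $B\in\V$ we have $\E\|By\|^2\le\|B\|_2^2$, so $\E G(y,y)\le I$, with equality when $R=I$. Therefore $s^2\le1+2\sqrt2\,\delta s\le1+\sqrt2\,s$. This forces $s\le2$, and then $2\sqrt2\,\delta s\le6\delta$.
\end{proof}

The next lemma is the key estimate. Covering numbers are used in a similar way for subspaces of the commutative space $L_1$ in \cite{bourgain}. We use resolvents to compare matrices that do not commute.

\begin{lemma}\label{spread}
There is an absolute constant $C_1$ such that $\E N(R\xi)\le C_1\sqrt L$ whenever $\|R\|\le1$.
\end{lemma}

\begin{proof}
Let $t$ run over the powers of two in $[1,m]$. There are at most $2L$ of them. For real $\lambda$ with $|\lambda|\le m$ we have
\[
|\lambda|\le1+2\sum_tt\,\frac{\lambda^2}{\lambda^2+t^2},
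\]
since each $t\le|\lambda|$ contributes at least $t$ to the right side. With $\phi_t(B)=B(B-\ii t)^{-1}$, this gives
\begin{equation}\label{dyadic}
N(x)^2\le\|x\|^2+2\sum_tt\max_{B\in\B}\|\phi_t(B)x\|^2.
\end{equation}

Fix $t$. We apply Lemma \ref{gauss}(3) in the Euclidean space $(V,\|\cdot\|_2)$, with $K$ the unit ball of the operator norm. The polar body of $K$ contains $\B$. By (\ref{frame}) and Lemma \ref{gauss}(1), $\ell^2\le2mL\le d/2$. So $\B$ is covered by at most $\exp(2C_0d/t)$ balls of radius $\sqrt t/2$ in the norm $\|\cdot\|_2$. Each of these is covered by at most $\exp(C_0d/(2t))$ balls of radius $t/2$ in the operator norm. Choose a point of $\B$ from each of the resulting intersections that meets $\B$. We obtain a set $\B_t\subseteq\B$ with
\[
\ln|\B_t|\le\frac{5C_0d}{2t},\qquad\B\subseteq\B_t+\mathcal E,\qquad\text{where }\mathcal E=\{E\in V:\|E\|_2\le\sqrt t,\ \|E\|\le t\}.
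\]

Write $B\in\B$ as $B_0+E$ with $B_0\in\B_t$ and $E\in\mathcal E$. Since $\phi_t(B)=I+\ii t(B-\ii t)^{-1}$, the resolvent identity gives
\[
\phi_t(B)=\phi_t(B_0)-\ii t(B-\ii t)^{-1}E(B_0-\ii t)^{-1}.
\]
As $\|t(B-\ii t)^{-1}\|\le1$, we get $\|\phi_t(B)R\xi\|\le F_{B_0}(\xi)$, where
\[
F_{B_0}(\xi)=\|\phi_t(B_0)R\xi\|+\max_{E\in\mathcal E}\|E(B_0-\ii t)^{-1}R\xi\|.
\]

The first term has second moment at most $\tau\big(B_0^2(B_0^2+t^2)^{-1}\big)\le\|B_0\|_1/t\le1/t$. By (\ref{Mbound}), the second term is at most $t^{-1/2}\|M(R'\xi)\|$, where $R'=t(B_0-\ii t)^{-1}R$ has norm at most one. Lemma \ref{chaos} therefore yields $\E F_{B_0}\le3/\sqrt t$.

Each of the two terms is 1-Lipschitz in $\xi$, the second because $\|E\|\le t$. By Lemma \ref{gauss}(2), $F_{B_0}$ exceeds $3/\sqrt t+r$ with probability at most $e^{-dr^2/4}$. Let $\zeta$ be the positive part of $\max_{B_0\in\B_t}F_{B_0}-3/\sqrt t$. The union bound gives
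\[
\E\zeta^2\le\int_0^\infty\min\{1,|\B_t|e^{-sd/4}\}\,\mathrm ds=\frac4d(\ln|\B_t|+1).
\]
Since $t\le d$, it follows that
\[
t\,\E\max_{B\in\B}\|\phi_t(B)R\xi\|^2\le18+2t\,\E\zeta^2\le26+20C_0.
\]
Now (\ref{dyadic}) gives $\E N(R\xi)^2\le1+4(26+20C_0)L$, and the lemma follows because $L\ge1$.
\end{proof}

\subsection{1-LOCC distinguishability of any $\sqrt{cd/\ln(2d)}$ GBSs}

The quantity $N(x)$ controls the effect of removing the subspace $\V x=\{Bx:B\in\V\}$.

\begin{lemma}\label{compress}
Suppose that all $m$ singular values of $M(x)$ are at least $1/2$. Let $P$ be the orthogonal projector onto $(\V x)^\perp$. Then $\|B-PBP\|_1\le4\sqrt{m/d}\,N(x)$ for all $B\in\B$.
\end{lemma}

\begin{proof}
The range of $Q=I-P$ is the column space of $M(x)$, so $Q\le4M(x)M(x)^\dagger$. We have $U_g^\dagger|B|U_g=|U_g^\dagger BU_g|$ and $U_g^\dagger BU_g\in\B$. Hence, by (\ref{frame}),
\[
\tau(Q|B|)\le\frac4d\sum_{g\in D}\big\||U_g^\dagger BU_g|^{1/2}x\big\|^2\le\frac{4m}dN(x)^2.
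\]
H\"older's inequality gives
\[
\|QB\|_1\le\big\|Q|B|^{1/2}\big\|_2\,\big\||B|^{1/2}\big\|_2\le\tau(Q|B|)^{1/2}\le2\sqrt{m/d}\,N(x).
\]
Finally $B-PBP=QB+PBQ$, and $\|PBQ\|_1\le\|BQ\|_1=\|QB\|_1$.
\end{proof}

\begin{theorem}\label{thm3}
There is an absolute constant $c>0$ such that the following holds for every $d\ge2$. If $D=-D\subseteq\Z_d^2\setminus\{0\}$ and $|D|\ln(2d)\le cd$, then some unit vector $\alpha$ satisfies $\langle\alpha|U_g|\alpha\rangle=0$ for all $g\in D$. In particular, any $l$ GBSs with $l(l-1)\ln(2d)\le cd$ are 1-LOCC distinguishable, and $f_{GBS}(d)>\sqrt{cd/\ln(2d)}$.
\end{theorem}

For comparison, Barvinok and Rudelson \cite{br} proved that $m\ge3$ traceless real quadratic forms have a common nontrivial zero if $\|\sum_j\tilde A_j^2\|\le\eta/m$. Here $\eta>0$ is an absolute constant, and the $\tilde A_j$ form an orthonormal basis, for the unnormalized trace, of the span of their matrices. Our equations, viewed on $\mathbb R^{2d}$, have $\sum_j\tilde A_j^2=\frac m{2d}I$ by (\ref{frame}). Their theorem thus allows $m\le\sqrt{2\eta d}$, that is, $l$ of order $d^{1/4}$. Theorem \ref{thm3} allows $m$ of order $d/\ln d$. By Theorem \ref{thm1}, this is optimal up to the logarithm.

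\begin{proof}
Put $r_k=2^{-k}/80$ and $\varepsilon_k=r_k^2/2$ for $k\ge0$. Then $\sum_kr_k=1/40$ and $\varepsilon_{k+1}=\varepsilon_k/4$. Choose $c=\varepsilon_0^2/(30+40C_1)^2$. We may assume that $D$ is nonempty. The hypothesis then says that
\begin{equation}\label{small}
(30+40C_1)\,\delta\le\varepsilon_0=1/12800.
\end{equation}

Given $R$ with $\|R\|\le1$, call a vector $y$ in the range of $R$ \emph{good for $R$} if
\begin{equation}\label{good}
\|M(y)\|\le10,\qquad N(y)\le5C_1\sqrt L,\qquad\max_{B\in\B}\big|\langle y|B|y\rangle-\tau(R^\dagger BR)\big|\le30\delta.
\end{equation}
For $y=R\xi$ and $B\in V$ we have $\langle y|B|y\rangle=\tau(T(y,y)B)$, and the mean of this quantity is $\tau(R^\dagger BR)$. So the maximum in (\ref{good}) is at most $\|T(y,y)-\E T(y,y)\|$. By Lemmas \ref{chaos} and \ref{spread} and Markov's inequality, each of the three conditions fails with probability at most $1/5$. Hence a good vector exists for every such $R$.

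When $R=I$, the further condition $\|G(y,y)-I\|\le30\delta$ also fails with probability at most $1/5$. So there is a vector $x_0$, good for $I$, such that all singular values of $M(x_0)$ are at least $3/4$.

We now construct vectors $x_{k+1}=x_k+r_ky_k$, with each $y_k$ good for some matrix $R_k$, such that
\begin{equation}\label{error}
|\langle x_k|B|x_k\rangle|\le\varepsilon_k\qquad\text{for all }B\in\B.
\end{equation}
For $k=0$ this follows from (\ref{small}), (\ref{good}) and $\tau(B)=0$.

Suppose that $x_0,\dots,x_k$ have been constructed. By (\ref{good}) and the triangle inequality, $\|M(x_k)-M(x_0)\|\le1/4$ and $N(x_k)\le10C_1\sqrt L$. In particular all singular values of $M(x_k)$ are at least $1/2$. By Lemma \ref{compress}, the projector $P$ onto $(\V x_k)^\perp$ satisfies
\begin{equation}\label{PBP}
\|B-PBP\|_1\le40C_1\delta\qquad\text{for all }B\in\B.
\end{equation}

By (\ref{error}), the real linear functional $B\mapsto\langle x_k|B|x_k\rangle$ on $(V,\|\cdot\|_1)$ has norm at most $\varepsilon_k$. Extend it to all Hermitian matrices by the Hahn--Banach theorem. This gives a Hermitian matrix $Y$ with $\|Y\|\le1$ and $\langle x_k|B|x_k\rangle=\varepsilon_k\tau(BY)$ for $B\in V$. Put $J=(I-Y)/2$. Then $0\le J\le I$ and, since $\tau(B)=0$,
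\begin{equation}\label{cancel}
\langle x_k|B|x_k\rangle=-2\varepsilon_k\tau(BJ)\qquad\text{for all }B\in V.
\end{equation}

Let $y_k$ be good for $R_k=PJ^{1/2}$. It lies in the range of $P$, so $\langle y_k|B|x_k\rangle=0$ for all $B\in V$. Using (\ref{cancel}), $r_k^2=2\varepsilon_k$ and $\tau(R_k^\dagger BR_k)=\tau(PBPJ)$, we obtain
\[
\langle x_{k+1}|B|x_{k+1}\rangle=2\varepsilon_k\Big[\langle y_k|B|y_k\rangle-\tau(R_k^\dagger BR_k)+\tau\big((PBP-B)J\big)\Big].
\]
For $B\in\B$, (\ref{good}) and (\ref{PBP}) bound the modulus of the right side by $2\varepsilon_k(30+40C_1)\delta$. By (\ref{small}) this is at most $\varepsilon_k/4$, so (\ref{error}) holds for $k+1$.

By (\ref{Mbound}) we have $\|y_k\|\le10$, so $x_k$ converges to a vector $x$. The singular values of $M(x)$ are at least $1/2$, hence $x\ne0$. By (\ref{error}), $\langle x|B|x\rangle=0$ for all $B\in V$, and therefore for all $B\in\V$. Take $\alpha=x/\|x\|$.

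For a set $S$ of $l$ GBSs, apply this to $D=\Delta S$, which has at most $l(l-1)$ elements, and use Lemma \ref{crit}.
\end{proof}

\section{Conclusion}

We have determined $f_{GBS}(d)$ in every dimension up to a factor $O(\sqrt{\ln d})$. In particular, any fixed number of GBSs can be distinguished by 1-LOCC in all sufficiently large dimensions, whatever their prime factors. We have also reduced the leading constant of the upper bound to $5/\sqrt6$ for all $d$ and, using \cite{lll}, to $\sqrt2$ for even $d$ and to $1$ for almost all $d$.

Our improvements concern large $d$. The constant $c$ in Theorem \ref{thm3} is very small, and we obtain no new exact value of $f_{GBS}$. We do not know whether the logarithm in (\ref{main}) can be removed. For prime $d$ the ratio $f_{GBS}(d)/\sqrt d$ lies between $\sqrt2$ and $5/\sqrt6+o(1)$, and closing this gap is also open.

\end{document}
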